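\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hol}{Hol}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Lakes of Wada in the projective plane]{Lakes of Wada for endomorphisms of the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rational map has at most two completely invariant Fatou components, and the bounded attracting components of a polynomial are Jordan domains. We show that both statements fail on open sets of holomorphic endomorphisms of $\PP^2$. For every $k$, we find an open set of maps with exactly $k+2$ Fatou components, all completely invariant, of which $k$ are bounded attracting basins with a common boundary. This boundary fails to be locally connected at every point of a dense open subset. For the polynomial skew products around which these open sets are built, we determine exactly where local connectivity holds.
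\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fatou components in one complex variable obey strong topological restrictions, and it is natural to ask which of these survive in dimension two.

\begin{definition}[Bounded and Completely Invariant Components]
Let $\Hol_d$ be the space of holomorphic endomorphisms of $\PP^2=\C^2\cup L_\infty$ of algebraic degree $d$. A Fatou component $\Omega$ of $F\in\Hol_d$ is \emph{completely invariant} if $F^{-1}(\Omega)=\Omega$, and \emph{bounded} if $\overline{\Omega}\subset\C^2$. A polynomial map of $\C^2$ is \emph{regular} if it extends holomorphically to $\PP^2$ (see \cite{BJ}).
\end{definition}

It is classical that a rational map has at most two completely invariant Fatou components, and that the total number of its Fatou components is $0$, $1$, $2$ or infinite \cite[\S 5.6]{Be}. Roesch and Yin proved that every bounded Fatou component of a polynomial is a Jordan domain, unless it eventually maps onto a Siegel disk \cite{RY}.

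Much less is known in dimension two. The basic theory of polynomial skew products is due to Jonsson \cite{Jo}. Hruska and Roeder showed that Fatou components in $\PP^2$ can have infinitely generated first homology \cite{HR,Ro}. Local connectivity was taken up very recently by Du \cite{Du}, who asked whether a bounded Fatou component of a regular polynomial map can have a boundary that is not locally connected, and gave an example. He proved that the map
$$
(z,w)\mapsto\left(z+z^2+z^3+\tfrac{\pi^2}{4}w,\ w-w^2+w^3\right)
$$
has two bounded, completely invariant Fatou components with the same boundary. This boundary is not locally connected along an open subset of an invariant complex line, nor along the preimages of that subset. Both components are parabolic, and the proof adapts a parabolic implosion argument of Milnor \cite{Mi2} to the maps of \cite{ABDPR}.

Three questions remain. Does the theorem of Roesch and Yin survive for \emph{attracting} basins? Is the failure of local connectivity confined to exceptional maps? And is there any bound, independent of the degree, on the number of completely invariant components? The aim of this paper is to answer all three in the negative.

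Let us describe the mechanism. Throughout the paper, $p$ is a hyperbolic polynomial of degree $d\geq3$ whose attracting cycles in $\C$ are fixed points $a_1,\dots,a_k$, with $k\geq1$. For $\epsilon>0$, we consider the regular polynomial map
$$
P_\epsilon(z,w)=\left(p(z)+w,\ \epsilon w^d\right).
$$
It acts as $p$ on the invariant line $\{w=0\}$. Inside this line, the preimages of $a_i$ typically lie in several Fatou components of $p$. In $\C^2$, however, they are joined by the curve $\{p(z)+w=a_i\}$, and for small $\epsilon$ a large piece of this curve is mapped very close to $(a_i,0)$. As a result, the infinitely many components of the basin of $a_i$ are slices of a single Fatou component in $\C^2$.

\begin{theorem}[Arbitrarily Many Lakes]\label{thm:lakes}
For every sufficiently small $\epsilon>0$, there is a neighborhood $\cU$ of $P_\epsilon$ in $\Hol_d$ such that each $F\in\cU$ has exactly $k+2$ Fatou components. All of them are completely invariant basins of attracting fixed points. Exactly $k$ of them, say $\Omega_1,\dots,\Omega_k$, are bounded, and these have a common boundary $X_F$.
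\end{theorem}

We say that a set is \emph{locally connected at} one of its points if the point has arbitrarily small connected neighborhoods in the set. The neighborhoods need not be open. A point $y\in\partial\Omega$ is \emph{accessible} from $\Omega$ if it is the endpoint of a path that otherwise lies in $\Omega$.

\begin{theorem}[Robust Failure of Local Connectivity]\label{thm:nlc}
Suppose that the Julia set of $p$ is disconnected. Then $\cU$ can be chosen so that the following hold for every $F\in\cU$.
\begin{enumerate}
\item There is a dense open subset of $X_F$ at no point of which any of the sets $X_F,\overline{\Omega_1},\dots,\overline{\Omega_k}$ is locally connected.
\item The points of $X_F$ that are accessible from some $\Omega_i$ form a meager subset of $X_F$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:all}
Let $d\geq3$ and $1\leq k\leq d-1$. There is a non-empty open subset of $\Hol_d$, containing regular polynomial maps, whose elements have exactly $k+2$ Fatou components, all completely invariant. If $k\leq d-2$, it can be chosen so that $k$ of these components are bounded attracting basins with a common boundary that is not locally connected.
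\end{corollary}

In particular, every integer $N\geq3$ is the number of Fatou components of an endomorphism of $\PP^2$.

The closest relatives of our examples are the H{\'e}non maps of small Jacobian, which Hubbard and Oberste-Vorth studied as perturbations of a one-dimensional polynomial, and in which they found lakes of Wada \cite{HOV}. We borrow this point of view. For H{\'e}non maps, all attracting basins have the same boundary \cite{BS}. There, however, invertibility makes the basin of a fixed point automatically connected, and every basin is unbounded. In our setting the basins are bounded, and they have to be connected across all $d^2$ branches of the inverse map.

Du also asks at which points of the Julia set in the invariant line his boundary is locally connected \cite[Introduction]{Du}. We do not answer this question for his map. For the maps $P_\epsilon$, we can decide the matter at every point of the boundary.

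\begin{theorem}[The Locus of Local Connectivity]\label{thm:exact}
Let $\epsilon>0$ be sufficiently small, and let $X$ be the common boundary of the bounded Fatou components of $P_\epsilon$. Then $X$ is path connected. Moreover:
\begin{enumerate}
\item if the Julia set of $p$ is connected, then $X$ is locally connected;
\item if the Julia set of $p$ is disconnected, then $X$ is locally connected at $(z,w)\in X$ if and only if $|w|=\epsilon^{-1/(d-1)}$.
\end{enumerate}
\end{theorem}

The paper is organized as follows. In Section~\ref{sec:family}, we fix constants and collect the estimates that we need on $P_\epsilon$ and its perturbations. Section~\ref{sec:nearby} deals with arbitrary maps close to $P_\epsilon$. We prove complete invariance in Subsection~\ref{ssec:inv}, Theorem~\ref{thm:lakes} in Subsection~\ref{ssec:boundary}, and Theorem~\ref{thm:nlc} and Corollary~\ref{cor:all} in Subsection~\ref{ssec:nlc}. In Section~\ref{sec:skew}, we return to the skew products and prove Theorem~\ref{thm:exact} by constructing explicit paths in $X$.

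\section{A Degenerating Family of Skew Products}\label{sec:family}

\textbf{Conventions.} We use the maximum norm on $\C^2$. The open disk of radius $r$ about $z$ is $D(z,r)$, its closure is $\overline D(z,r)$, and $D_r=D(0,r)$. The $n$-th iterate of a map $F$ is $F^{\circ n}$, and $(z_n,w_n)$ stands for the orbit of $(z,w)$. Recall that every $F\in\Hol_d$ is surjective, finite and open.

\subsection{Constants Attached to the Polynomial}\label{ssec:const}

Let $J$ and $K(p)$ be the Julia set and the filled Julia set of $p$. We use the following standard facts \cite[\S\S 4, 19]{Mi1}. Every point of $\C\setminus J$ is attracted to one of $a_1,\dots,a_k,\infty$, and $J$ is the boundary of each of these basins. Some iterate of $p$ is expanding on $J$. Every non-empty relatively open subset of $J$ is mapped onto $J$ by all large iterates. If $J$ is connected, then it is locally connected.

We make four choices, which depend only on $p$.

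\begin{enumerate}
\item[(C1)] Choose $m\geq1$ and $\sigma>0$ such that the set $N=\{z:\dist(z,J)\leq2\sigma\}$ contains no critical value of $p$ and none of the $a_i$, and such that
$$
|(p^{\circ m})'(z)|\geq4,\qquad |(p^{\circ m})'(z)-(p^{\circ m})'(z')|\leq1
$$
for all $z,z'\in N$ with $|z-z'|\leq\sigma$.

\item[(C2)] If $J$ is disconnected, then so is $K(p)$. In this case, choose disjoint open sets $V_1,V_2$ that cover $K(p)$ and both meet $J$. If $J$ is connected, put $V_1=V_2=\C$.

\item[(C3)] Choose finitely many points $x_l\in J$ such that the disks $D(x_l,\sigma/4)$ cover $J$. Choose $M\geq1$ such that $p^{\circ M}(D(x_l,\sigma/4))\supset J$ for all $l$. For each $l$ and for $\nu=1,2$, choose a closed disk $E_{l,\nu}\subset D(x_l,\sigma/4)$, centered on $J$, with $p^{\circ M}(E_{l,\nu})\subset V_\nu$. In each $E_{l,\nu}$, mark $k+1$ points, one in the basin of each of $a_1,\dots,a_k,\infty$.

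\item[(C4)] Choose $R>2\sigma$ so large that $N\subset D_{R/2}$, that $|p(z)|\geq4|z|$ whenever $|z|\geq R/2$, and that $|p'(z)|\geq8$ whenever $|p(z)|\geq R/2$.
\end{enumerate}

Let $T$ be the union of $\{z:\dist(z,J)\geq\sigma/4\}$, of $\C\setminus(V_1\cup V_2)$, and of the marked points. It is a closed set disjoint from $J$.

\subsection{The Skew Products}

We write $P=P_\epsilon$, $g(w)=\epsilon w^d$ and $\rho=\epsilon^{-1/(d-1)}$, and assume that $\rho>R$. The Julia set of $g$ is the circle $\{|w|=\rho\}$. Let $K\subset\C^2$ be the set of points with bounded $P$-orbit, and let
$$
\Lambda=K\cap\{|w|=\rho\}.
$$
Both sets are compact and completely invariant. For $R\leq|w|\leq\rho$, we call the components of $p^{-1}\left(\overline D(-w,|w|/2)\right)$ the \emph{sheets over $w$}.

\begin{lemma}[Sheets]\label{lem:sheets}
\begin{enumerate}
\item If $(z,w)\in K$, then $|w|\leq\rho$ and $|z|\leq\max(R,|w|)/2$.
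\item For $R\leq|w|\leq\rho$, there are $d$ sheets over $w$. The map $z\mapsto p(z)+w$ sends each of them homeomorphically onto $\overline D_{|w|/2}$, with a $\frac18$-Lipschitz inverse. The sheets vary continuously with $w$, and are permuted cyclically when $w$ turns once around the origin.
\item If $(z,w)\in K$ and $|w|\geq R$, then $z$ lies in a sheet over $w$.
\item If $(z,w),(z',w)\in\Lambda$, and $z_j,z_j'$ lie in the same sheet for $0\leq j<n$, then $|z-z'|\leq8^{-n}\rho$.
\item At every point of $\Lambda$, the derivative $DP$ is invertible, and its inverse has norm at most $1/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|w|>\rho$, then $w_n\to\infty$. If $|w|\leq\rho$ and $|z|>\max(R,|w|)/2$, then $|z_1|\geq4|z|-|w|\geq2|z|$ and $|w_1|\leq|w|$, so $z_n\to\infty$. This proves (1).

The disk $\overline D(-w,|w|/2)$ lies in $\{|\zeta|\geq R/2\}$. By (C4), over this region $p$ is an unbranched covering with $|p'|\geq8$. The covering is cyclic since $p$ has a pole of order $d$ at infinity. This gives (2). Part (3) follows by applying (1) to $P(z,w)$, and (4) follows from (1) and (2).

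Finally, on $\Lambda$ we have $|p'(z)|\geq8$ and $|g'(w)|=d$. The rows of $(DP)^{-1}$ are $(1/p',-1/(p'g'))$ and $(0,1/g')$, which gives (5).
\end{proof}

The map $P$ has attracting fixed points at $(a_i,0)$. Choose $s>0$ and $\theta<1$ such that $|p(z)-a_i|\leq\theta|z-a_i|$ on $D(a_i,s)$ for all $i$. The bidisk
$$
B_i=D(a_i,s)\times D_{(1-\theta)s}
$$
does not depend on $\epsilon$. For small $\epsilon$, it is mapped into itself by $P$ and lies in the basin of $(a_i,0)$.

In homogeneous coordinates,
$$
P[z:w:t]=\left[\,t^dp(z/t)+wt^{d-1}:\epsilon w^d:t^d\,\right].
$$
Since $d\geq3$, the points $[1:0:0]$ and $[0:1:0]$ are superattracting fixed points. Each is its own only preimage. We also fix a neighborhood
$$
U_\infty=L_\infty\cup\{y\in\C^2:\|y\|>r_\infty\}
$$
of $L_\infty$, where $r_\infty$ is so large that $\|P(y)\|\geq2\|y\|$ whenever $\|y\|\geq r_\infty$. In particular, $K$ is disjoint from $\overline{U_\infty}$.

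\subsection{Perturbations}

The phrase ``for $F$ close to $P$'' will mean for all $F$ in some neighborhood of $P$ in $\Hol_d$. This neighborhood depends on $\epsilon$, and will be shrunk finitely many times. We shall repeatedly use that the following properties persist under small perturbations of the map:
\begin{itemize}
\item a given compact set lies in the basin of an attracting fixed point;
\item the orbit of every point of a given compact set meets a given open set;
\item the preimage of a given compact set lies in a given open set.
\end{itemize}

For $F$ close to $P$, we have $F(\overline{U_\infty})\subset U_\infty$. Let $K_F$ be the set of points whose $F$-orbit avoids $U_\infty$. It is a compact, completely invariant subset of $\C^2$, and $K_P=K$. Let $\alpha_i$ be the attracting fixed point of $F$ near $(a_i,0)$, and let $\Omega_i\subset K_F$ be its full basin of attraction.

\begin{lemma}[Estimates near the Invariant Line]\label{lem:est}
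Let $C=1+\max_N|(p^{\circ(m-1)})'\circ p|$ and $\kappa=1/(2C)$. There is $\eta\in(0,\sigma)$ such that the following hold for all sufficiently small $\epsilon>0$ and all $F$ close to $P_\epsilon$.
\begin{enumerate}
\item Let $z\in T$ and $|w|\leq\eta$. If $z$ is attracted to $a_i$ under $p$, then $(z,w)\in\Omega_i$. If $z$ is attracted to $\infty$, then $(z,w)\notin K_F$.
\item $F(\overline D_R\times\overline D_\eta)\subset\C\times D_\eta$, and $F^{\circ M}(E_{l,\nu}\times\overline D_\eta)\subset V_\nu\times\C$ for all $l,\nu$.
\item On $N\times\overline D_\eta$, the map $F^{\circ m}=(\Phi_1,\Phi_2)$ satisfies
$$
|\Phi_1-p^{\circ m}|<\sigma/4,\qquad|\partial_z\Phi_1-(p^{\circ m})'|<1/2,\qquad|\partial_w\Phi_1|<C,
$$
$$
|\Phi_2|<\eta,\qquad|\partial_z\Phi_2|+|\partial_w\Phi_2|<\kappa.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
As $\epsilon\to0$, the maps $P_\epsilon$ converge uniformly on compact subsets of $\C^2$ to $P_0(z,w)=(p(z)+w,0)$. The iterates of $P_0$ are
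$$
P_0^{\circ n}(z,w)=\left(p^{\circ(n-1)}(p(z)+w),\ 0\right).
$$
Conditions (2) and (3) hold for $P_0$ when $\eta$ is small. They are open conditions on compact sets, so they pass first to $P_\epsilon$ and then to $F$.

For (1), note that $T\cap\overline D_R$ is a compact subset of the Fatou set of $p$. Hence there is $n$ such that, for small $\eta$, the following holds on $(T\cap\overline D_R)\times\overline D_\eta$. The map $P_0^{\circ n}$ sends $(z,w)$ into $B_i$ if $z$ is attracted to $a_i$, and into $\{|z|>R,\ |w|<\eta\}$ if $z$ is attracted to $\infty$. The same is then true of $P_\epsilon^{\circ n}$ for small $\epsilon$. By Lemma~\ref{lem:sheets}(1), the set $\{|z|>R,\ |w|\leq\eta\}$ is disjoint from $K$. This proves (1) for $P_\epsilon$. Points of $U_\infty$ never belong to $K_F$, and $(T\times\overline D_\eta)\setminus U_\infty$ is compact. So (1) persists for $F$ close to $P_\epsilon$.
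\end{proof}

We fix such an $\eta$, and from now on take $\epsilon$ so small that also $\epsilon R^d\leq\eta$.

\begin{lemma}[Expansion along Horizontal Graphs]\label{lem:graph}
Let $\dist(z_0,J)<\sigma/4$ and $0<r\leq\sigma$. Let $h$ be holomorphic near $\overline D(z_0,r)$, with $|h|\leq\eta$ and $|h'|\leq\kappa$ on this disk. Then $\phi(z)=\Phi_1(z,h(z))$ satisfies
$$
|\phi(z)-\phi(z')|\geq2|z-z'|\qquad\text{on }\overline D(z_0,r).
$$
Moreover, the image under $F^{\circ m}$ of the graph of $h$ contains the graph of a function over $\overline D(\phi(z_0),2r)$ that satisfies the same bounds as $h$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:est}(3), we have $|\phi'-(p^{\circ m})'|\leq\frac12+C\kappa=1$. Put $b=(p^{\circ m})'(z_0)$. By (C1), $|b|\geq4$ and $|\phi'-b|\leq2$ on the disk. Integrating along segments gives the inequality. Hence $\phi$ is univalent, and its image contains $\overline D(\phi(z_0),2r)$. The new function is $\Phi_2(\cdot,h(\cdot))\circ\phi^{-1}$. Its modulus is less than $\eta$, and its derivative has modulus at most $\kappa/2$.
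\end{proof}

\section{Fatou Components of Nearby Maps}\label{sec:nearby}

In this section, $\epsilon$ is small and fixed, and $F$ is close to $P=P_\epsilon$. We do not assume that $F$ is a skew product, or that it is polynomial.

\subsection{Complete Invariance}\label{ssec:inv}

Let $\Omega'$ and $\Omega''$ be the basins of the attracting fixed points of $F$ near $[1:0:0]$ and $[0:1:0]$.

\begin{proposition}[The Basins Are Connected]\label{prop:inv}
Each of the basins $\Omega_1,\dots,\Omega_k,\Omega',\Omega''$ is connected, and hence is a completely invariant Fatou component.
\end{proposition}

\begin{proof}
Let $\alpha$ be an attracting fixed point of $F$, and let $\Omega^0$ be the component of its basin that contains $\alpha$. Since $F$ is open and closed, every component of $F^{-1}(\Omega^0)$ is mapped onto $\Omega^0$, and therefore meets $F^{-1}(\alpha)$. So if $F^{-1}(\alpha)\subset\Omega^0$, then $F^{-1}(\Omega^0)=\Omega^0$, and $\Omega^0$ is the whole basin. It is thus enough to find a connected subset of the basin that contains $F^{-1}(\alpha)$.

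\smallskip
\noindent\textbf{Case 1: the fixed points at infinity.}\quad
Each of $[1:0:0]$ and $[0:1:0]$ is its own only $P$-preimage. A small ball about it therefore has the required property, for all $F$ close to $P$.

\smallskip
\noindent\textbf{Case 2: the fixed points $\alpha_i$.}\quad
Consider the compact connected set
$$
\Gamma_i=\{(z,\ a_i-p(z)):|z|\leq R\},
$$
which does not depend on $\epsilon$. It contains $P^{-1}(a_i,0)=p^{-1}(a_i)\times\{0\}$. Its image under $P$ consists of points $(a_i,\epsilon w^d)$ with $w$ in a fixed compact set, so it lies in $B_i$ when $\epsilon$ is small. Hence $\Gamma_i$ has a connected open neighborhood $W$ whose closure lies in the $P$-basin of $(a_i,0)$. For $F$ close to $P$, we have $\overline W\subset\Omega_i$ and $F^{-1}(\alpha_i)\subset W$.
\end{proof}

\subsection{The Common Boundary}\label{ssec:boundary}

Put $\Pi_F=K_F\cap\{|w|\leq\eta\}$. By Lemma~\ref{lem:est}(1) and (2),
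\begin{equation}\label{eq:strip}
\Pi_F\subset(V_1\cup V_2)\times\C\qquad\text{and}\qquad F(\Pi_F)\subset\Pi_F\cap\{|w|<\eta\}.
\end{equation}
We divide $K_F\setminus\bigcup_i\Omega_i$ into two completely invariant sets. Let $S_F$ consist of those points whose orbit meets $\Pi_F$, and let $\Lambda_F$ consist of the remaining points. By \eqref{eq:strip}, the set $\Lambda_F$ is compact. For $F=P$, we have $\Lambda_P=\Lambda$, and we write $S=S_P$. By Lemma~\ref{lem:est}(1),
\begin{equation}\label{eq:near}
(z,w)\in S_F\cap\Pi_F\quad\Longrightarrow\quad\dist(z,J)<\sigma/4.
\end{equation}
We also note that
\begin{equation}\label{eq:bdry}
\partial\Omega_i\subset S_F\cup\Lambda_F,
\end{equation}
because $K_F$ is closed and the basins are open and pairwise disjoint.

\begin{lemma}[Stretching]\label{lem:stretch}
Let $U$ be a neighborhood of a point $y\in S_F$. Then $U$ meets each $\Omega_i$, as well as the complement of $K_F$. Moreover, there are arbitrarily large integers $n$ for which there exist $y_1,y_2\in U\cap S_F$ with
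$$
F^{\circ n}(y_1)\in V_1\times D_\eta,\qquad F^{\circ n}(y_2)\in V_2\times D_\eta.
$$
\end{lemma}

\begin{proof}
Choose $n_0$ such that $F^{\circ n_0}(y)$ satisfies $|w|<\eta$. Since $F$ is open, $F^{\circ n_0}(U)$ contains a horizontal disk centered at this point. By \eqref{eq:strip} and \eqref{eq:near}, we can apply Lemma~\ref{lem:graph} along the orbit of $y$. The radius doubles at each step until it reaches $\sigma$. So for all large $j$, the set $F^{\circ(n_0+jm)}(U)$ contains the graph of a holomorphic function $h$, with $|h|\leq\eta$, over a disk of radius $\sigma$ whose center is within $\sigma/4$ of $J$. This disk contains one of the disks $D(x_l,\sigma/4)$.

For $\nu=1,2$, consider the graph of $h$ over $E_{l,\nu}$. By Lemma~\ref{lem:est}(1) applied to the marked points, it meets each $\Omega_i$ and the complement of $K_F$. All of these sets are completely invariant, so the first assertion follows.

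The graph over $E_{l,\nu}$ is connected, so it also contains a point of $\partial\Omega_1$. This point lies in $\Pi_F$, and hence in $S_F$ by \eqref{eq:bdry}. Let $y_\nu\in U$ be a preimage of it under $F^{\circ(n_0+jm)}$. By Lemma~\ref{lem:est}(2) and \eqref{eq:strip}, the second assertion holds with $n=n_0+jm+M$.
\end{proof}

\begin{lemma}[The Repeller Is Approximated by $S_F$]\label{lem:rep}
For $F$ close to $P$, we have $\Lambda_F\subset\overline{S_F}$.
\end{lemma}

\begin{proof}
We begin with $F=P$. Let $|w|<\rho$. Then $w_n\to0$, and the fiber maps are surjective, so the line $\C\times\{w\}$ meets $\Omega_1$. It also meets the complement of $K$, and hence it meets $S$. It follows that the compact set
$$
Y=\overline S\cap\{|w|=\rho\}\subset\Lambda
$$
meets the fiber over every point of the circle $\{|w|=\rho\}$. Since $P$ is open, $P^{-1}(Y)\subset Y$. Given $(z,w)\in\Lambda$ and $n\geq1$, choose a point of $Y$ over $w_n$, and pull it back through the sheets that contain $z_{n-1},\dots,z_0$. By Lemma~\ref{lem:sheets}(4), we obtain a point of $Y$ within $8^{-n}\rho$ of $(z,w)$. Thus $Y=\Lambda$.

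Let $\Lambda(r)$ denote the open $r$-neighborhood of $\Lambda$. By Lemma~\ref{lem:sheets}(5) and the complete invariance of $\Lambda$, there is $\delta>0$ with the following property. For $F$ close to $P$, the derivative $DF$ is invertible on $F^{-1}(\overline{\Lambda(4\delta)})$, with inverse of norm at most $1/2$. Consequently, on every ball contained in $\Lambda(4\delta)$, all inverse branches of $F$ are defined and $\frac12$-Lipschitz.

The $P$-orbit of every point of the compact set $\PP^2\setminus\Lambda(\delta)$ meets the open set $U_\infty\cup(\C\times D_\eta)$. The same is then true for $F$, and so $\Lambda_F\subset\Lambda(\delta)$.

Next, since $\Lambda\subset\overline S$, we can choose finitely many closed balls in $\{|w|<\rho\}$, centered on $S$, such that the $\delta$-neighborhood of each point of $\Lambda$ contains one of them. Each of these balls is mapped into $\C\times D_\eta$ by some iterate of $P$. By Lemma~\ref{lem:stretch}, each of them meets both the $P$-basin of $(a_1,0)$ and the complement of $K$. These properties persist for $F$ close to $P$. So each ball contains a point of $\partial\Omega_1$ whose orbit meets $\Pi_F$, and such a point lies in $S_F$.

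Now let $y\in\Lambda_F$. For each $n$, the point $F^{\circ n}(y)$ is within $2\delta$ of a point of $S_F$. Pulling this point back along the orbit of $y$, we obtain a point of $S_F$ within $2^{1-n}\delta$ of $y$.
\end{proof}

\begin{lemma}[Orbits near Infinity]\label{lem:inf}
For $F$ close to $P$, every point of $\PP^2\setminus K_F$ lies in $\Omega'\cup\Omega''$ or in the Julia set of $F$.
\end{lemma}

\begin{proof}
Use the coordinates $(\zeta,t)=(w/z,1/z)$, in which $L_\infty=\{t=0\}$. The restriction of $P$ to $L_\infty$ has the form $\zeta\mapsto c\,\zeta^d$. Its Julia set is a circle $\Sigma$, and $L_\infty\setminus\Sigma$ is attracted to the two fixed points at infinity.

Along $\Sigma$, the second row of $DP$ vanishes, and the entry $\partial\zeta_1/\partial\zeta$ has modulus $d\geq3$. Hence there are $\kappa'>0$ and an open neighborhood $A$ of $\Sigma$ with the following property. For $F$ close to $P$, at every point of $A$ the derivative $DF$ maps the cone $\{|v_2|\leq\kappa'|v_1|\}$ into itself, and at least doubles $|v_1|$ on this cone. If an orbit eventually stays in $A$, then the derivatives of the iterates along it are unbounded, and so the orbit lies in the Julia set.

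Choose a neighborhood $U'=L_\infty\cup\{\|y\|>r'\}$, with $r'\geq r_\infty$, so thin that $\overline{U'}\setminus A$ lies in the two $P$-basins at infinity. For $F$ close to $P$, we have $F(\overline{U'})\subset U'$ and $\overline{U'}\setminus A\subset\Omega'\cup\Omega''$, and every orbit starting in $\overline{U_\infty}$ meets $U'$. Therefore an orbit outside $K_F$ either meets $\Omega'\cup\Omega''$, or eventually stays in $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lakes}]
By Lemma~\ref{lem:stretch}, we have $S_F\subset\partial\Omega_i$ for every $i$. Together with Lemma~\ref{lem:rep} and \eqref{eq:bdry}, this gives
\begin{equation}\label{eq:X}
X_F:=\partial\Omega_1=\dots=\partial\Omega_k=S_F\cup\Lambda_F=\overline{S_F}.
\end{equation}
The boundary of an attracting basin lies in the Julia set. Hence the Fatou set meets $K_F$ exactly in $\bigcup_i\Omega_i$. By Lemma~\ref{lem:inf}, the rest of the Fatou set is $\Omega'\cup\Omega''$. By Proposition~\ref{prop:inv}, these $k+2$ basins are the Fatou components of $F$, and they are completely invariant. The $\Omega_i$ are bounded since they lie in $K_F$, whereas $\Omega'$ and $\Omega''$ meet $L_\infty$.
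\end{proof}

\subsection{Failure of Local Connectivity}\label{ssec:nlc}

We now suppose that $J$ is disconnected, so that $V_1$ and $V_2$ are disjoint.

\begin{proof}[Proof of Theorem~\ref{thm:nlc}]
By \eqref{eq:X}, the set $S_F=X_F\setminus\Lambda_F$ is open and dense in $X_F$. Let $y\in S_F$. Choose $n_0$ and a neighborhood $U_0$ of $y$ such that $F^{\circ n_0}(U_0)\subset\C\times D_\eta$. By \eqref{eq:strip}, the following holds.
\begin{enumerate}
\item[($*$)] If $Q\subset U_0\cap K_F$ is connected and $n\geq n_0$, then $F^{\circ n}(Q)$ lies entirely in $V_1\times\C$ or entirely in $V_2\times\C$.
\end{enumerate}

(1) Let $Z$ be one of the sets $X_F,\overline{\Omega_1},\dots,\overline{\Omega_k}$. Suppose that $Q\subset U_0$ is a connected neighborhood of $y$ in $Z$. Then $Q\supset U\cap S_F$ for some neighborhood $U$ of $y$ in $\C^2$. By Lemma~\ref{lem:stretch}, there is $n\geq n_0$ such that $F^{\circ n}(Q)$ meets both $V_1\times\C$ and $V_2\times\C$. This contradicts ($*$), so $Z$ is not locally connected at $y$.

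(2) For $j\geq1$ and $\nu=1,2$, let $G_{j,\nu}$ be the set of $y\in S_F$ such that $F^{\circ n}(y)\in V_\nu\times D_\eta$ for some $n\geq j$. These sets are open in $X_F$, and they are dense by Lemma~\ref{lem:stretch}. It suffices to show that no point $y$ of their intersection is accessible from any $\Omega_i$.

Suppose that $y$ is accessible from $\Omega_i$. A short final piece $Q$ of the access path, including the endpoint $y$, is a connected subset of $U_0\cap K_F$. The fixed point $\alpha_i$ lies in $V_\nu\times\C$ for one value of $\nu$, and $Q$ contains a point attracted to $\alpha_i$. By ($*$), we have $F^{\circ n}(y)\in V_\nu\times\C$ for all large $n$. This contradicts the choice of $y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
By Theorems~\ref{thm:lakes} and~\ref{thm:nlc}, it only remains to exhibit suitable polynomials. Let
$$
p_0(z)=\frac{(k+1)z-z^{k+1}}{k}.
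$$
Its critical points are the $k$-th roots of unity, and they are all fixed. If $d=k+1$, we take $p=p_0$.

If $d\geq k+2$, we take $p(z)=p_0(z)+\tau z^d$ with $\tau\neq0$ small. Then $k$ critical points of $p$ are attracted to $k$ distinct fixed points near the roots of unity. As $\tau\to0$, each of the other $d-k-1$ critical points $c$ tends to infinity, and satisfies
$$
\tau c^{\,d-k-1}\to\frac{k+1}{kd},\qquad\frac{p(c)}{c^{\,k+1}}\to\frac1k\left(\frac{k+1}{d}-1\right)\neq0.
$$
By the first limit, there is a constant $C'$ such that $|p(z)|\geq2|z|$ whenever $|z|\geq C'|c|$ and $\tau$ is small. By the second, $|p(c)|\geq C'|c|$ for small $\tau$. So these critical points escape. Hence $p$ is hyperbolic, has exactly $k$ attracting cycles in $\C$, all of them fixed points, and has a disconnected Julia set.
\end{proof}

\begin{remark}
The simplest instance of Theorem~\ref{thm:nlc} is the cubic map
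$$
(z,w)\mapsto\left(2z-z^2+\tau z^3+w,\ \epsilon w^3\right),\qquad0<\epsilon\ll\tau\ll1.
$$
Our method does not apply in degree two, since a quadratic polynomial with a finite attracting cycle has a connected Julia set.
\end{remark}

\section{The Common Boundary for the Skew Products}\label{sec:skew}

In this section $F=P$, and we write $X=X_P$. Thus $X=S\cup\Lambda$, where $S=X\cap\{|w|<\rho\}$. We first describe $S$ near the invariant line.

\begin{lemma}[Stable Disks]\label{lem:disks}
There is a continuous function $(x,w)\mapsto\gamma_x(w)$ on $J\times\overline D_\eta$, with $|\gamma_x(w)-x|\leq\sigma$, such that
$$
S\cap\{|w|\leq\eta\}=\{(\gamma_x(w),w):x\in J,\ |w|\leq\eta\}.
$$
\end{lemma}

\begin{proof}
Let $y\in S\cap\{|w|\leq\eta\}$, and let $\xi_n$ be the first coordinate of $P^{\circ mn}(y)$. By \eqref{eq:near}, $\dist(\xi_n,J)<\sigma/4$ for all $n$. For $|w|\leq\eta$, put
$$
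\phi_{n,w}=\Phi_1\left(\cdot,\ g^{\circ mn}(w)\right).
$$
By Lemma~\ref{lem:est}(3), we have $|\phi_{n,w}(\xi_n)-\xi_{n+1}|<\sigma/2$. By Lemma~\ref{lem:graph} with $h$ constant, $\phi_{n,w}$ is injective on $\overline D(\xi_n,\sigma)$, and its inverse is a $\frac12$-Lipschitz map from $\overline D(\xi_{n+1},\sigma)$ into $\overline D(\xi_n,\sigma)$. So there is a unique point $\gamma^y(w)$ such that
\begin{equation}\label{eq:shadow}
P^{\circ mn}(\gamma^y(w),w)\in\overline D(\xi_n,\sigma)\times\C\qquad\text{for all }n\geq0.
\end{equation}
The orbit of $(\gamma^y(w),w)$ is bounded, and by (C1) it does not converge to any $(a_i,0)$. Hence this point belongs to $S$.

For $x\in J$, put $\gamma_x=\gamma^{(x,0)}$. Condition \eqref{eq:shadow} is closed in $(x,w)$ and has a unique solution, so $\gamma_x(w)$ is continuous in $(x,w)$.

Finally, let $y=(z,w)\in S$ with $|w|\leq\eta$, and put $x=\gamma^y(0)\in J$. By \eqref{eq:shadow}, we have $|\xi_n-p^{\circ mn}(x)|\leq\sigma$ for all $n$. By uniqueness, $z=\gamma_x(w)$.
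\end{proof}

We shall use the following elementary fact. If the coefficients of a polynomial of fixed degree depend continuously on a parameter in $[0,1]$, then every root at time $0$ extends to a continuous path of roots \cite[Chapter~II, Theorem~5.2]{Ka}.

\begin{lemma}[Path Lifting]\label{lem:lift}
Let $t\mapsto w(t)$, $t\in[0,1]$, be a path in $D_\rho$, and let $(z,w(0))\in S$. Then the path lifts to a path in $S$ starting at $(z,w(0))$.
\end{lemma}

\begin{proof}
Choose $n$ such that $g^{\circ n}$ maps the path into $\overline D_\eta$, and write $P^{\circ n}(z',w')=(Q_{w'}(z'),g^{\circ n}(w'))$. The leading coefficient of the polynomial $Q_{w'}$ does not depend on $w'$. By Lemma~\ref{lem:disks}, there is $x\in J$ such that $z$ solves
$$
Q_{w(t)}(z)=\gamma_x\left(g^{\circ n}(w(t))\right)
$$
at $t=0$. Continue this root along the path. The resulting lift lies in $S$ because $S$ is completely invariant.
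\end{proof}

The key step is that one can pass from any sheet to any other inside $S$, without winding around the line $\{w=0\}$.

\begin{lemma}[Changing Sheets]\label{lem:change}
Let $(z,w)\in S$ with $|w|=R$, and choose any sheet over $w$. There is a path in $S$ from $(z,w)$ to a point $(z',w)$ with $z'$ in the chosen sheet, such that:
\begin{enumerate}
\item its projection to the $w$-plane is a loop in $\{\eta\leq|w|\leq R\}$ with winding number zero about the origin;
\item along this loop, a continuous argument stays within $2\pi d$ of its initial value.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\epsilon R^d\leq\eta$, Lemma~\ref{lem:disks} provides $x\in J$ such that $(z,w)$ lies in the set
$$
\Gamma=\left\{(z',w'):|w'|\leq R,\ p(z')+w'=\gamma_x(g(w'))\right\}\subset S.
$$
Over each point of the circle $\{|w'|=R\}$, the set $\Gamma$ has exactly one point in each sheet. By Lemma~\ref{lem:sheets}(2), we reach the chosen sheet, at a point $(z',w)$, by following $\Gamma$ over $j$ turns around this circle, where $0\leq j<d$.

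It remains to cancel the winding. Starting at $(z',w)$, lift to $\Gamma$ the radial segment from $w$ to the circle $\{|w'|=\eta\}$. For $|w'|\leq\eta$, the point $\gamma_x(g(w'))-w'$ lies in $N$, so it is not a critical value of $p$. Hence $\Gamma$ is a trivial covering over $\overline D_\eta$, and $j$ turns around the small circle in the opposite direction lift to a closed loop. Follow this loop, and then retrace the lifted radial segment back to $(z',w)$.
\end{proof}

We now pass to the logarithmic coordinate $w=\rho e^u$, in which $g$ becomes $u\mapsto du$. Let
$$
\widetilde X=\{(z,u):(z,\rho e^u)\in X\}=\widetilde S\cup\widetilde\Lambda,
$$
where $\widetilde S$ and $\widetilde\Lambda$ are the parts with $\re u<0$ and $\re u=0$. Put $\ell=\log(\rho/R)$. The circle $\{|w|=R\}$ corresponds to the line $\{\re u=-\ell\}$. Since $\epsilon R^d\leq\eta$, the annulus $\{\eta\leq|w|\leq R\}$ lifts into the strip $\{-d\ell\leq\re u\leq-\ell\}$.

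Over the strip $\{-\ell\leq\re u\leq0\}$, we can number the sheets continuously by $1,\dots,d$. For $(z,u)\in\widetilde X$ with $\re u\geq-\ell d^{-j}$, let $s_j(z,u)$ be the number of the sheet over $d^ju$ that contains $z_j$. The function $s_j$ is locally constant on its domain.

For $y=(z,u)\in\widetilde\Lambda$ and $n\geq0$, let $\mathcal B_n(y)$ be the set of all $(z',u')\in\widetilde X$ such that
$$
\re u'\geq-\ell d^{1-n},\qquad|\im(u'-u)|\leq2\pi d^{1-n},\qquad s_j(z',u')=s_j(y)\ \text{ for }0\leq j<n.
$$
These sets are nested compact neighborhoods of $y$ in $\widetilde X$. By Lemma~\ref{lem:sheets}(4), their intersection is $\{y\}$. So they form a neighborhood basis at $y$.

\begin{lemma}[Paths to the Repeller]\label{lem:paths}
Let $y\in\widetilde\Lambda$ and $n\geq0$. Every point of $\widetilde S\cap\mathcal B_n(y)$ can be joined to $y$ by a path in $\mathcal B_n(y)$.
\end{lemma}

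\begin{proof}
Write $y=(z,u)$, and put $u_j=u-\ell d^{-j}$. Let $(z',u')\in\widetilde S\cap\mathcal B_n(y)$. By Lemma~\ref{lem:lift}, we can lift the segment from $u'$ to $u_n$, starting at $(z',u')$. The numbers $s_0,\dots,s_{n-1}$ are constant along the lift. So it stays in $\mathcal B_n(y)$, and ends at a point $y_n$ over $u_n$.

Suppose that, for some $j\geq n$, we have reached a point $y_j\in\widetilde S\cap\mathcal B_j(y)$ over $u_j$. Its $j$-th iterate lies over $d^ju_j$, whose real part is $-\ell$. Apply Lemma~\ref{lem:change} to this iterate, choosing the sheet numbered $s_j(y)$. Since the winding number is zero, we obtain a path in $\widetilde S$ whose projection $t\mapsto v(t)$ to the $u$-plane is a closed loop based at $d^ju_j$. This loop satisfies
$$
\re v(t)\geq-d\ell,\qquad|\im(v(t)-d^ju_j)|\leq2\pi d.
$$

For $0\leq i<j$, we have $\re(d^{\,i-j}v(t))\geq-\ell$, so the numbered sheets are defined over $d^{\,i-j}v(t)$. We can therefore pull the path back through the sheets numbered $s_{j-1}(y),\dots,s_0(y)$. The result is a path in $\widetilde S\cap\mathcal B_j(y)$ over the loop $d^{-j}v(t)$. It starts at $y_j$, and ends over $u_j$ at a point where $s_j=s_j(y)$. From this point, lift the segment from $u_j$ to $u_{j+1}$. The numbers $s_0,\dots,s_j$ are constant along the lift, so it ends at a point $y_{j+1}\in\widetilde S\cap\mathcal B_{j+1}(y)$ over $u_{j+1}$.

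The path from $y_j$ to $y_{j+1}$ lies in $\mathcal B_j(y)$, and these sets shrink to $y$. Hence the concatenation of all these paths converges to $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $y=(z,u)\in\widetilde\Lambda$. The set $\mathcal B_0(y)$ contains every point of $\widetilde X$ over $u-\ell$. So by Lemmas~\ref{lem:lift} and~\ref{lem:paths}, every point of $S$ can be joined in $X$ to every point of $\Lambda$. Thus $X$ is path connected.

Next we show that $X$ is locally connected at every point of $\Lambda$. Let $y'\in\widetilde\Lambda$ be an interior point of $\mathcal B_n(y)$. For large $n'$, we have $\mathcal B_{n'}(y')\subset\mathcal B_n(y)$, and $\mathcal B_{n'}(y')$ meets $\widetilde S$ by Lemma~\ref{lem:rep}. Two applications of Lemma~\ref{lem:paths} then join $y'$ to $y$ in $\mathcal B_n(y)$. So the path component of $y$ in $\mathcal B_n(y)$ contains the interior of $\mathcal B_n(y)$, and is a connected neighborhood of $y$. This proves the claim. It remains to consider the points of $S$.

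\smallskip
\noindent\textbf{Case 1: $J$ is disconnected.}\quad
The proof of Theorem~\ref{thm:nlc} shows that $X$ is not locally connected at any point of $S$. This proves (2).

\smallskip
\noindent\textbf{Case 2: $J$ is connected.}\quad
By Lemma~\ref{lem:disks}, the set $S\cap\{|w|\leq\eta\}$ is a continuous image of the locally connected continuum $J\times\overline D_\eta$. Hence $X$ is locally connected at every point with $|w|<\eta$.

Given $y\in S$, choose $n$ such that $P^{\circ n}(y)$ is such a point. Since $P^{\circ n}$ is finite and open, there are arbitrarily small open neighborhoods $U$ of $y$ such that $P^{\circ n}:U\to P^{\circ n}(U)$ is proper, and $y$ is the only preimage of $P^{\circ n}(y)$ in $U$. Let $Q\subset P^{\circ n}(U)$ be a connected neighborhood of $P^{\circ n}(y)$ in $X$, and let $Q'$ be its preimage in $U$. Then $Q'$ is a neighborhood of $y$ in $X$, and the map $P^{\circ n}:Q'\to Q$ is open and closed. So every non-empty open and closed subset of $Q'$ is mapped onto $Q$, and therefore contains $y$. Hence $Q'$ is connected. This proves (1).
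\end{proof}

\begin{remark}
Taking $p=p_0$ as in the proof of Corollary~\ref{cor:all}, with $k\geq2$, we obtain $k$ bounded Fatou components whose common boundary is a locally connected continuum. So the Wada property alone does not obstruct local connectivity in $\C^2$. In the family $P_\epsilon$, the obstruction is precisely an escaping critical point of $p$.
\end{remark}

\end{document}
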